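\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{gr}

\title{Boundary Data for All Solutions of Some Isomonodromy Equations}
\author{Claude}
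\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Jimbo--Miwa--Mori--Sato isomonodromy equation in arbitrary rank. Tang and Xu parameterized almost all of its solutions by regularized limits at the caterpillar point. We treat all solutions. We put them in bijection with an explicit set of linear-algebraic boundary data, and write each of them as a quotient of convergent series at that point. The key step is that the inverse monodromy problem is solvable for generic times exactly when the monodromy datum is semistable. We also give a necessary and sufficient condition for a solution to be shrinking, and a minimum principle which extends the shrinking of eigenvalues to many solutions that are not.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

This paper concerns the \textbf{$n$-th isomonodromy equation}
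\begin{equation}\label{iso}
\frac{\partial\Phi}{\partial u_k}=[\ad_u^{-1}\ad_{E_k}\Phi,\Phi],\qquad k=1,\dots,n,
\end{equation}
for an $n\times n$ matrix $\Phi(u)$. Here $u=\diag(u_1,\dots,u_n)$ has distinct entries and $E_k$ is the $k$-th diagonal matrix unit. The operator $\ad_u^{-1}$ kills the diagonal and divides the $(i,j)$-entry by $u_i-u_j$. The equation goes back to \cite{JMMS}. It describes the monodromy preserving deformations of
\begin{equation}\label{lin}
\frac{dF}{d\xi}=\Big(u+\frac{\Phi}{\xi}\Big)F,
\end{equation}
and for $n=3$ it is equivalent to Painlev\'e VI. By Miwa's theorem \cite{Mi}, every local solution extends meromorphically to the universal cover of the space of times. We identify a solution with its branch on
\[
\fD=\{u\in\C^n:\ \re u_1<\dots<\re u_n\}.
\]

Write $A^{[k]}$ for the upper left $k\times k$ block of $A$. Put $\delta_kA=A^{[k]}\oplus\diag(A_{k+1,k+1},\dots,A_{nn})$, $\delta A=\delta_1A$ and $z^{\ad X}Y=z^XYz^{-X}$. We use the coordinates
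\[
t_1=1,\qquad t_k=u_k-u_{k-1},\qquad z_k=t_k/t_{k-1}\qquad(2\le k\le n),
\]
with $|\arg t_k|<\pi/2$ on $\fD$. The limit $z_3,\dots,z_n\to\infty$ is called the caterpillar point.

Let $\mathfrak c_0$ be the set of matrices $\Phi_0$ such that, for each $k\le n-1$, any two eigenvalues of $\Phi_0^{[k]}$ satisfy $|\re(\lambda-\lambda')|<1$. Tang and Xu \cite[Theorems 1.1 and 3.1]{TX} proved that each $\Phi_0\in\mathfrak c_0$ determines exactly one solution $\Phi_n=\Phi(u;\Phi_0)$ for which there are functions $\Phi_k(u_1,\dots,u_k)$ with $\Phi_2=z_2^{-\ad\delta\Phi_0}\Phi_0$ and, locally uniformly,
\begin{equation}\label{lim}
\lim_{z_k\to\infty}\delta_{k-1}\Phi_k=\delta_{k-1}\Phi_{k-1},\qquad
\lim_{z_k\to\infty}z_k^{\ad\delta_{k-1}\Phi_{k-1}}\Phi_k=\Phi_{k-1}\qquad(3\le k\le n).
\end{equation}
These are the \textbf{shrinking solutions}. Tang and Xu showed that almost every solution is shrinking, and left the others open. Our main theorem covers all solutions.

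By a \textbf{filtration} we mean a decreasing family $\cF=(\cF^a)_{a\in\Z}$ of subspaces of $\C^n$, equal to $\C^n$ for $a\ll0$ and to $0$ for $a\gg0$. It is trivial if $\cF^0=\C^n$ and $\cF^1=0$. For a subspace $U$ put
\[
\deg_\cF U=\sum_a a\dim\gr^aU,\qquad \gr^aU=(\cF^a\cap U)/(\cF^{a+1}\cap U).
\]
For $I\subseteq\{1,\dots,n\}$, let $\C^I$ be the corresponding coordinate subspace.

\begin{defi}
A matrix $\Psi_0$ is \textbf{normalized} if all eigenvalues of $\Psi_0^{[1]},\dots,\Psi_0^{[n]}$ lie in the strip $0\le\re\lambda<1$. A \textbf{boundary datum} $(\Psi_0,m,\cF)$ consists of a normalized matrix $\Psi_0$, a vector $m\in\Z^n$ and a $\Psi_0$-invariant filtration $\cF$, such that
\begin{equation}\label{ineq}
\deg_\cF\C^I\le\sum_{i\in I}m_i\qquad\text{whenever }\Psi_0\C^I\subseteq\C^I,
\end{equation}
with equality for $I=\{1,\dots,n\}$.
\end{defi}

Normalized matrices belong to $\mathfrak c_0$. For $\Phi_0\in\mathfrak c_0$, consider the operators
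\[
\mathsf Z_k=z_k^{-1}z_k^{\ad\Phi_0^{[k-1]}}\in\mathrm{End}(\mathfrak{gl}_{k-1}),\qquad 3\le k\le n.
\]
Their entries are linear combinations of functions $z_k^{-1+\lambda-\lambda'}(\log z_k)^p$, which tend to $0$. Let $\cR(\Phi_0)$ be the algebra generated by the convergent power series in these entries and by the functions $z_k^\alpha$, $\log z_k$ ($\alpha\in\C$, $2\le k\le n$). For each $\theta$, an element of $\cR(\Phi_0)$ converges on the \textbf{caterpillar region}
\[
|z_k|>\varrho,\qquad|\arg z_k|<\theta\qquad(3\le k\le n)
\]
once $\varrho$ is large. No relation between the sizes of the $z_k$ is imposed.

\begin{thm}\label{main}
There is a bijection between the boundary data and the set of all solutions of \eqref{iso}. The solution $\Phi$ attached to $(\Psi_0,m,\cF)$ has the following properties.
\begin{enumerate}
\item[(1)] It is the Schlesinger transform of the shrinking solution $\Phi(u;\Psi_0)$ given by the finite linear system \eqref{Psys} and formula \eqref{Phiform}. In particular $\delta\Phi=\delta\Psi_0+\diag(m)$.
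\item[(2)] On a caterpillar region, $\Phi=N/\tau$, where $\tau\not\equiv0$ is the determinant of that linear system, and $\tau$ and the entries of $N$ belong to $\cR(\Psi_0)$.
\end{enumerate}
\end{thm}

Example \ref{wall} shows that the denominator cannot be omitted.

Next we decide exactly which solutions are shrinking. Let $F$ be the canonical solution of \eqref{lin} in the lower half-plane (see Section \ref{sec:mono}), and define $V$ by $F(e^{2\pi\ii}\xi)=F(\xi)V$. Both $V$ and $\Lambda=\delta\Phi=\diag(\varphi_{11},\dots,\varphi_{nn})$ are independent of $u$. An eigenvector $v$ and a left eigenvector $w$ of $V$ have \textbf{exponents} $\rho_n(v)$ and $\rho_n(w)$, defined by
\[
F(\xi)v=\xi^{\rho_n(v)}(v_0+O(\xi)),\qquad wF(\xi)^{-1}=\xi^{-\rho_n(w)}(w_0+O(\xi)),\qquad v_0,w_0\ne0,
\]
as $\xi\to0$. Call a matrix \textbf{non-resonant} if no two of its eigenvalues differ by a nonzero integer, and call $M$ a logarithm of $e^{2\pi\ii M}$. Suppose that a non-resonant logarithm $M_k$ of $V^{[k]}$ has been chosen, where $k<n$. A right or left eigenvector of $V^{[k]}$ is then an eigenvector of $M_k$, and $\rho_k$ denotes its eigenvalue for $M_k$. An eigenvector of $V^{[k]}$ whose last coordinate vanishes is also viewed as an eigenvector of $V^{[k-1]}$. For complex numbers, $x\le y$ means that $y-x$ is real and nonnegative.

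\begin{thm}\label{crit}
A solution of \eqref{iso} is shrinking if and only if the following two conditions hold.
\begin{enumerate}
\item[(S1)] For $1\le k\le n-1$, the matrix $V^{[k]}$ has a logarithm $M_k$ of trace $\varphi_{11}+\dots+\varphi_{kk}$ whose eigenvalues satisfy $|\re(\lambda-\lambda')|<1$.
\item[(S2)] For $2\le k\le n$, every eigenvector $v$ and every left eigenvector $w$ of $V^{[k]}$ with vanishing last coordinate satisfy
\begin{equation}\label{S2}
\rho_k(v)\le\rho_{k-1}(v),\qquad\rho_k(w)\ge\rho_{k-1}(w).
\end{equation}
\end{enumerate}
\end{thm}

The eigenvalues of $\Phi^{[n-1]}$ may converge even when these conditions fail. Suppose that $V^{[n-1]}$ has distinct eigenvalues $\mu_1,\dots,\mu_{n-1}$. A vector $\lambda\in\C^{n-1}$ with $e^{2\pi\ii\lambda_j}=\mu_j$ determines a logarithm $M_\lambda$ of $V^{[n-1]}$. Call $\lambda$ \textbf{admissible} if
\begin{enumerate}
\item[(a)] $\tr(M_\lambda|_{\C^I})\le\sum_{i\in I}\varphi_{ii}$ for every $V^{[n-1]}$-invariant subspace $\C^I\subseteq\C^{n-1}$, with equality for $\C^{n-1}$;
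\item[(b)] the inequalities \eqref{S2} hold for $k=n$ with $M_{n-1}=M_\lambda$.
\end{enumerate}

\begin{thm}\label{minp}
Let $\Phi$ be a solution for which $V^{[n-1]}$ has distinct eigenvalues. Then admissible vectors exist. Suppose that $\sum_j(\re\lambda_j)^2$ is minimized by a single admissible vector $\lambda$. Then, for real $u_1<\dots<u_{n-1}$ outside a proper analytic subset, the eigenvalues of $\Phi^{[n-1]}(u)$ tend to $\lambda_1,\dots,\lambda_{n-1}$ as $u_n\to+\infty$.
\end{thm}

When the trace is the only constraint, $\lambda$ is the unique minimizer exactly if $|\re(\lambda_i-\lambda_j)|<1$ for all $i,j$. So the shrinking phenomenon of \cite{TX} is the unconstrained case of a minimum principle.

\subsection{The idea of proof: a Riemann--Hilbert problem with prescribed exponents}

A solution is determined by its monodromy datum, which consists of $V$, $\Lambda$ and the Levelt filtration at $\xi=0$. The datum defines a vector bundle with connection on $\mathbb P^1$ for each $u$. We call it semistable if this bundle has degree zero and has no subconnection of positive degree. This amounts to finitely many inequalities, which do not involve $u$.

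\begin{thm}\label{RH}
A monodromy datum comes from a solution of \eqref{iso} if and only if it is semistable.
\end{thm}

The paper is organized as follows. In Section \ref{sec:mono} we recall the monodromy data and solve the inverse problem for the rigid system, in which $u=E_n$. In Section \ref{sec:series} we glue rigid systems together, and obtain the shrinking solutions as power series in $\mathsf Z_3,\dots,\mathsf Z_n$. In Section \ref{sec:crit} we prove Theorem \ref{crit}, and deduce that every $V$ comes from exactly one normalized matrix. In Section \ref{sec:all} we modify the corresponding bundle at $0$ and $\infty$. If the modification is nontrivial for all $u$, then differentiating a section with respect to the $u_k$ produces a subconnection of positive degree. This gives Theorems \ref{RH} and \ref{main}. Theorem \ref{minp} is proved in Section \ref{sec:min}, and Section \ref{sec:ex} contains examples.

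\subsection{Relation to earlier work}

The condition $|\re(\lambda-\lambda')|<1$ originates in the work of Sato, Miwa and Jimbo \cite{SMJ} and of Jimbo \cite{Ji}. For Painlev\'e VI, many cases beyond it have been analyzed individually; see Guzzetti's tables \cite{Gu}. For general $n$, Xu \cite{Xu} treated the skew-Hermitian solutions and factorized their monodromy into that of rigid systems.

The closest work is \cite{TX}. Its explicit criterion for shrinking is sufficient but not necessary. It assumes (S1), that $\Phi$ is non-resonant, and that no exponents of consecutive levels differ by an integer. The fact that every $V$ is attained by some boundary value is also observed in \cite[Section 6.2]{TX}. The later analogues for two irregular poles \cite{WX} and for $q$-difference systems \cite{LTX} again concern generic solutions. From \cite{TX} we use only the uniqueness of the solution satisfying \eqref{lim}.

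The gluing in Section \ref{sec:series} follows the idea of \cite{GL,GIL}, where series for Fuchsian tau functions with generic monodromy are obtained from a pants decomposition. Schlesinger transformations are taken from \cite{JM}.

Malgrange's theorem \cite{Ma} shows that a Riemann--Hilbert problem solvable at one $u$ is solvable for generic $u$; see \cite{Co} for the system \eqref{lin}. Theorem \ref{RH} decides when such a point exists. In Bolibruch's method \cite{BMM}, whose splitting estimate we use in Lemma \ref{rigid}, the times are fixed and the exponents are changed. Here the exponents are prescribed. Generic stability along isomonodromic deformations in rank two is due to Heu \cite{He}. Our counting argument is in the spirit of the non-vanishing of the KP tau function along the first time \cite{SW}. The exchange arguments of Section \ref{sec:min} are standard in submodular optimization \cite{Fu}.

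\subsection{Further directions}

Theorems \ref{main}, \ref{crit} and \ref{RH} have no genericity assumption, but Theorem \ref{minp} has two. For a non-shrinking solution where $V^{[n-1]}$ has a multiple eigenvalue, or where the minimizer is not unique, the asymptotics is determined by the quotient $N/\tau$. We do not give a closed formula for its leading term in those cases.

\section{Monodromy Data and Semistability}\label{sec:mono}

Section \ref{ss:conf} collects standard facts, for which we refer to \cite{BJL,JMU,BMM,PS}. Section \ref{ss:rigid} treats the rigid system.

\subsection{Confluent Hypergeometric Systems}\label{ss:conf}

We consider the system $F'=(u+B/\xi)F$ in two cases:
\begin{enumerate}
\item[(A)] $u\in\fD$, and we put $D=\delta B$;
\item[(B)] $u=E_n$ and $B^{[n-1]}$ is non-resonant, and we put $D=\delta_{n-1}B$.
\end{enumerate}
Case (B) is called the \textbf{rigid system} with residue $B$.

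In both cases there is a unique formal solution $\hat Y\xi^De^{\xi u}$ with $\hat Y=\Id+Y_1\xi^{-1}+\cdots$, and $B=D+[Y_1,u]$. There are unique \textbf{canonical solutions}
\begin{equation}\label{can}
F_\pm=Y_\pm\xi^De^{\xi u},\qquad Y_\pm\sim\hat Y\quad(\xi\to\infty),
\end{equation}
on sectors slightly larger than $0\le\pm\arg\xi\le\pi$. They depend holomorphically on the coefficients, with locally uniform asymptotics. In case (A) they are already characterized by $Y_\pm\to\Id$ in the closed half-planes. We write $F=F_-$. Its monodromy is
\begin{equation}\label{LU}
V=S_-e^{2\pi\ii D}S_+ .
\end{equation}
The Stokes matrices $S_+$ and $S_-$ are upper and lower unipotent with respect to the blocks of $u$, so they are determined by $V$.

Let $L=\Log V$ be the logarithm with spectrum in the strip $0\le\re\lambda<1$. The \textbf{Levelt filtration} is
\[
\cF^a=\{v:\ F(\xi)v=O(|\xi|^{a-\epsilon})\text{ as }\xi\to0^+,\text{ for all }\epsilon>0\}.
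\]
It is $V$-invariant. Say that a diagonalizable matrix $K$ with integer eigenvalues splits $\cF$ if $\cF^a=\bigoplus_{j\ge a}\ker(K-j)$. Levelt's theorem states that, for any such $K$,
\begin{equation}\label{Lev}
F=\cH(\xi)\,\xi^K\xi^L,\qquad\cH\text{ holomorphic and invertible at }0.
\end{equation}
If $v$ and $w$ are right and left eigenvectors of $L$ with eigenvalue $\lambda$, it follows that
\begin{equation}\label{rho}
\rho_n(v)=\lambda+\max\{a:v\in\cF^a\},\qquad\rho_n(w)=\lambda+\max\{a:w(\cF^a)\ne0\}.
\end{equation}
A non-resonant matrix $M$ is a polynomial in $e^{2\pi\ii M}$, and is determined by $e^{2\pi\ii M}$ and its own spectrum. We write $\cF(M)$ for the Levelt filtration of $\xi^M$. For $(V,\cF)=(e^{2\pi\ii M},\cF(M))$, formula \eqref{Lev} becomes $F=\cH\xi^M$, and the exponents \eqref{rho} are the eigenvalues of $M$.

\begin{defi}
A \textbf{monodromy datum} of type (A) or (B) is a triple $(V,D,\cF)$, where $D$ has the form required in that case, $V$ has the form \eqref{LU}, and $\cF$ is a $V$-invariant filtration. A subspace $U\subseteq\C^n$ is \textbf{compatible} if it is invariant under $u$ and $V$. Its degree is
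\begin{equation}\label{deg}
d(U)=\tr(L|_U)+\deg_\cF U-\tr(D|_U).
\end{equation}
The degree of the datum is $d(\C^n)$. The datum is \textbf{semistable} if $d(\C^n)=0$ and $d(U)\le0$ for every compatible $U$.
\end{defi}

Block Gaussian elimination shows that a compatible subspace is invariant under each factor in \eqref{LU}, and hence under $D$. So \eqref{deg} is defined, and it is an integer. In case (A) the compatible subspaces are the $V$-invariant coordinate subspaces.

\begin{pro}\label{std}
\begin{enumerate}
\item[(1)] For each $u$, a datum determines a holomorphic bundle $\cE_u$ on $\mathbb P^1$ with a connection, having poles of order at most $1$ at $0$ and at most $2$ at $\infty$. In suitable local frames its horizontal sections have the forms \eqref{can} and \eqref{Lev}, with the given Stokes matrices. The datum comes from a system $F'=(u+B/\xi)F$ if and only if $\cE_u$ is trivial, and $B$ is then unique.
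\item[(2)] The subbundles preserved by the connection are the bundles $\cE_{u,U}$ spanned by $FU$, with $U$ compatible. The formal completion of $\cE_{u,U}$ at $\infty$ is spanned by $\hat YU$, and $\deg\cE_{u,U}=d(U)$.
\item[(3)] An analytic function $\Phi$ on a connected open subset of $\fD$, or of $\fD\cap\mathbb R^n$, solves \eqref{iso} if and only if the datum of \eqref{lin} is constant. In that case
\[
\partial_{u_k}F=\Omega_kF,\qquad\Omega_k=\xi E_k+\ad_u^{-1}\ad_{E_k}\Phi,
\]
and the formal solution satisfies the same equation.
\end{enumerate}
\end{pro}

\begin{proof}
Parts (1) and (2) are the Birkhoff--Sibuya--Malgrange equivalence between germs of connections at $\infty$ and Stokes data, combined with \eqref{Lev}. The degree is read off from the orders at $0$ and $\infty$ of the top exterior power of $F|_U$.

Part (3) is the theorem of \cite{JMMS,JMU}; we only explain why resonance does no harm. If $\Phi$ solves \eqref{iso}, then $\cF$ is constant because $\Omega_k$ is holomorphic at $\xi=0$. If the datum is constant, then by \eqref{Lev} the matrix $(\partial_{u_k}F)F^{-1}$ is entire in $\xi$. By \eqref{can} and Liouville's theorem it equals $\Omega_k$, and compatibility gives \eqref{iso}.
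\end{proof}

A subbundle of a trivial bundle has degree at most $0$, and it is constant if its degree is $0$. Hence the datum of a system is semistable, and for compatible $U$
\begin{equation}\label{tight}
d(U)=0\quad\Longrightarrow\quad F(\xi)U=U\ \text{ and }\ BU\subseteq U.
\end{equation}

\subsection{The Inverse Problem for the Rigid System}\label{ss:rigid}

\begin{lem}\label{rigid}
For a datum $(V,M\oplus\varphi,\cF)$ of type (B) and degree zero, the following are equivalent:
\begin{enumerate}
\item[(i)] it comes from a rigid system;
\item[(ii)] it is semistable;
\item[(iii)] the inequalities \eqref{S2} hold for $k=n$, with $M_{n-1}=M$ and with $\rho_n$ given by \eqref{rho}.
\end{enumerate}
\end{lem}

\begin{proof}
We have seen that (i) implies (ii). Assume (ii). Write $\cE=\bigoplus\mathcal O(a_i)$, and let $\cE^{\ge a}$ be the sum of the terms with $a_i\ge a$. Since $\Omega^1(0+2\infty)\cong\mathcal O(1)$, the connection induces an $\mathcal O$-linear map
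\[
\cE^{\ge a}\longrightarrow(\cE/\cE^{\ge a})\otimes\mathcal O(1).
\]
Its only possible nonzero components are constants $\mathcal O(a)\to\mathcal O(a-1)\otimes\mathcal O(1)$. Its value at $\infty$ is induced by $E_n$, up to sign. Therefore $E_n$ maps the fibre $\cE^{\ge a}_\infty$ into $\cE^{\ge a-1}_\infty$, and $\cE^{\ge a}$ is a subconnection as soon as its fibre at $\infty$ is $E_n$-invariant.

If $\cE^{\ge1}_\infty$ is not invariant, then $E_n$ maps it onto the line $\operatorname{im}E_n$. This line then lies in $\cE^{\ge0}_\infty$, which is therefore invariant. So one of $\cE^{\ge1}$ and $\cE^{\ge0}$ is a subconnection. Both have positive degree unless $\cE$ is trivial. This proves (i).

For $v$ and $w$ as in \eqref{S2}, the subspaces $\C v$ and $\ker w$ are compatible, and
\[
d(\C v)=\rho_n(v)-\rho_{n-1}(v),\qquad d(\ker w)=\rho_{n-1}(w)-\rho_n(w).
\]
Thus (ii) implies (iii).

Conversely, let $U$ be compatible with $d(U)>0$. Either $U\subseteq\C^{n-1}$ or $e_n\in U$. In the first case $V=e^{2\pi\ii M}$ on $U$. The degree is additive over generalized eigenspaces, so we may assume that $L$ and $M$ have single eigenvalues $\lambda$ and $\lambda+j$ on $U$, with $j\in\Z$. Then $d(U)=\sum_a(a-j)\dim\gr^aU$, so $\cF^{j+1}\cap U\ne0$. This space contains an eigenvector $v$, and $\rho_n(v)>\rho_{n-1}(v)$.

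In the second case $V=e^{2\pi\ii M}$ on $\C^n/U$, and this quotient has negative degree. So it has a generalized eigenspace $Q$, with eigenvalues $\lambda$ and $\lambda+j$ as before, onto which $\cF^j$ does not project surjectively. A left eigenvector $w$ of $Q$ vanishing on the image of $\cF^j$ has $w_n=0$ and $\rho_n(w)<\rho_{n-1}(w)$. In both cases (iii) fails.
\end{proof}

\section{Series Solutions at the Caterpillar Point}\label{sec:series}

We first attach one more time $u_n$ to a system of rank $n-1$. We then iterate this step to obtain the shrinking solutions together with their monodromy data.

\subsection{Gluing a Rigid System}

Let $A$ be a non-resonant matrix of size $n-1$, and put
\[
B=\begin{pmatrix}A&b\\c&\varphi\end{pmatrix},\qquad D=A\oplus\varphi .
\]
Let $T_\pm=Y_\pm\zeta^De^{\zeta E_n}$ be the canonical solutions of the rigid system with residue $B$. For $X\in\mathfrak{gl}_{n-1}$, let $H_X(\zeta)\zeta^A$ be the solution of the system with matrix $X+A/\zeta$ such that $H_X$ is entire and $H_X(0)=\Id$. Its Taylor coefficients satisfy $(j-\ad A)H_j=XH_{j-1}$, so $H_X$ is holomorphic in $X$. Put $\hat H_X=H_X\oplus1$.

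\begin{lem}\label{glue}
There is $\varepsilon>0$ such that for $\|X\|<\varepsilon$ there is an entire invertible matrix $R_X(\zeta)$, holomorphic in $X$, with $R_0=\Id$ and
\[
\tilde Y_\pm:=R_XY_\pm\hat H_X^{-1}=\Id+\tilde Y_1(X)\zeta^{-1}+O(\zeta^{-2})
\]
in the closed half-planes. Put $h(X)=R_X(0)$. Then $R_XT_\pm$ solve the system with matrix $(X\oplus1)+hBh^{-1}/\zeta$, and
\begin{equation}\label{res}
hBh^{-1}=D+[\tilde Y_1,X\oplus1].
\end{equation}
For fixed $A$ and $\varphi$, both $\varepsilon$ and a bound for $\tilde Y_1$ can be chosen uniformly for $b,c$ in a bounded set.
\end{lem}

\begin{proof}
Put $\Pi=\Id$ in the unit disc, and $\Pi=Y_\pm\hat H_X^{-1}Y_\pm^{-1}$ in the upper and lower parts of its exterior. We look for $Q\to\Id$ with the same right jumps as $\Pi$. The contour consists of the unit circle and the real rays $|\zeta|\ge1$.

On the circle the jump is $\Id+O(\|X\|)$. On the rays, write $Y_-=Y_+J$. The jump there is
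\[
Y_+(\hat H_XJ\hat H_X^{-1})J^{-1}Y_+^{-1}.
\]
By \eqref{can} and \eqref{LU}, $J-\Id=O(|\zeta|^pe^{-|\re\zeta|})$ for some $p$, in sectors around the rays. Gronwall's inequality gives $\hat H_X^{\pm1}=O(|\zeta|^pe^{\|X\||\zeta|})$. So for $\|X\|\le1/8$ the jump is $\Id+O(e^{-|\zeta|/2})$ in thin sectors around the rays. It is holomorphic in $X$ and equals $\Id$ at $X=0$. By the Schwarz lemma it is $\Id+O(\|X\|e^{-|\zeta|/2})$.

All jumps extend analytically off the contour, and they are consistent at $\pm1$ because they are the jumps of $\Pi$. For small $X$, the small norm theorem \cite[Chapter 8]{FIKN} gives a solution $Q=\Id+Q_1\zeta^{-1}+O(\zeta^{-2})$, holomorphic in $X$. The expansion remains valid for the continuations of $Q$ slightly across the rays. All estimates are uniform for bounded $b,c$.

The matrix $R_X=Q\Pi^{-1}$ has no jumps, so it is entire, and $\tilde Y_\pm=QY_\pm$. Since $\det H_X=e^{\zeta\tr X}$, Liouville's theorem gives $\det R_X=e^{\zeta\tr X}$.

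Finally, the logarithmic derivative of $R_XT_\pm$ is holomorphic on $\C^*$, with a simple pole of residue $hBh^{-1}$ at $0$. From
\begin{equation}\label{RT}
R_XT_\pm=\tilde Y_\pm\,(H_X\zeta^A\oplus\zeta^\varphi e^\zeta)
\end{equation}
we see that at infinity it equals $(X\oplus1)+(D+[\tilde Y_1,X\oplus1])/\zeta+O(\zeta^{-2})$. Liouville's theorem gives the remaining claims.
\end{proof}

\begin{pro}\label{step}
Let $u\in\fD$ be real, $u'=u^{[n-1]}$ and $t=u_n-u_{n-1}$. Suppose that a system of rank $n-1$ with matrix $u'+\Phi'/\xi$ has canonical solutions $\cH'(\xi)\xi^AC_\pm$, with $\cH'$ entire and invertible and $C_\pm$ constant. Put $C=C_-$ and
\[
G=\cH'(0),\quad W=G^{-1}(u'-u_{n-1})G,\quad X=t^{-1}t^{\ad A}W,\quad\Gamma=Gt^{-A}\oplus t^{-\varphi}.
\]
If $\|X\|<\varepsilon$, then $\Phi=\Ad(\Gamma h(X))B$ has the following properties.
\begin{enumerate}
\item[(1)] The canonical solutions of \eqref{lin} are $F_\pm=e^{u_{n-1}\xi}\,\Gamma R_X(t\xi)T_\pm(t\xi)(C_\pm\oplus1)$.
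\item[(2)] Their monodromy and Levelt filtration are those of the rigid system with residue $(C\oplus1)^{-1}B(C\oplus1)$, and $\delta\Phi=\delta\Phi'\oplus\varphi$.
\item[(3)] $\Phi^{[n-1]}=\Ad(Gt^{-A})\big(A+[\tilde Y_1^{[n-1]},X]\big)$.
\end{enumerate}
\end{pro}

\begin{proof}
We have $u_{n-1}+t\,\Gamma(X\oplus1)\Gamma^{-1}=u$. So by Lemma \ref{glue} the functions in (1) solve \eqref{lin}. Uniqueness of the normalized solution at $0$ gives
\[
\cH'(\xi)\xi^A=e^{u_{n-1}\xi}GH_W(\xi)\xi^A=e^{u_{n-1}\xi}Gt^{-A}H_X(t\xi)(t\xi)^A .
\]
With \eqref{RT}, this yields
\[
F_\pm=\Gamma\tilde Y_\pm(t\xi)\Gamma^{-1}\big(\cH'(\xi)\xi^AC_\pm\oplus\xi^\varphi e^{u_n\xi}\big).
\]
Hence $F_\pm$ have the asymptotics \eqref{can} with exponent $\delta\Phi'\oplus\varphi$. This proves (1) and the formula for $\delta\Phi$. The rest of (2) holds because $R_X$ is entire and invertible, and (3) follows from \eqref{res}.
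\end{proof}

\subsection{The Shrinking Solutions}

Fix $\Phi_0=(\varphi_{ij})\in\mathfrak c_0$ and put $A_k=\Phi_0^{[k]}$. These matrices are non-resonant for $k<n$. Let $h(\,\cdot\,;A_k)$ be the function of Lemma \ref{glue} for $B=A_k$. Starting from $W_1=0$ and $g_1=1$, define
\begin{equation}\label{rec}
\begin{aligned}
X_k&=z_k^{-1}z_k^{\ad A_{k-1}}W_{k-1},& h_k&=h(X_k;A_k),\\
W_k&=h_k^{-1}\big((X_k-\Id)\oplus0\big)h_k,& g_k&=\big(g_{k-1}z_k^{-A_{k-1}}\oplus t_k^{-\varphi_{kk}}\big)h_k .
\end{aligned}
\end{equation}
Then $X_2=0$ and $h_2=\Id$. By induction, $X_k$, $h_k^{\pm1}$ and $W_k$ are convergent power series in the entries of $\mathsf Z_3,\dots,\mathsf Z_k$, and $h_k=\Id$ when $\mathsf Z_k=0$. Induction also gives
\begin{equation}\label{gW}
g_kW_kg_k^{-1}=(u^{[k]}-u_k)/t_k .
\end{equation}

We also define constant matrices, starting from $C_1=1$. Put
\begin{equation}\label{Bk}
B_k=(C_{k-1}\oplus1)^{-1}A_k(C_{k-1}\oplus1).
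\end{equation}
If $A_k$ is non-resonant, the canonical solution $T_-$ of the rigid system with residue $A_k$ is $(\Id+O(\zeta))\zeta^{A_k}C_k^{\rm rig}$ near $0$, for a constant matrix $C_k^{\rm rig}$. We then set
\[
C_k=C_k^{\rm rig}(C_{k-1}\oplus1),\qquad M_k=C_k^{-1}A_kC_k,
\]
and $M_1=\varphi_{11}$.

\begin{thm}\label{series}
On a caterpillar region, $\Phi(u;\Phi_0)=g_n\Phi_0g_n^{-1}$, and the entries of $g_n^{\pm1}$ lie in $\cR(\Phi_0)$. Let $(V,\Lambda,\cF)$ be the datum of this solution. Then $\Lambda=\delta\Phi_0$, and $M_k$ is a logarithm of $V^{[k]}$ whenever it is defined. For $2\le k\le n$, the rigid system with residue $B_k$ has the datum
\begin{equation}\label{level}
(V^{[k]},\,M_{k-1}\oplus\varphi_{kk},\,\cF_k),\qquad\cF_k=\cF(M_k)\ \ (k<n),\quad\cF_n=\cF .
\end{equation}
If $\Phi_0$ is non-resonant, then $F=\cH(\xi)\xi^{\Phi_0}C_n$ with $\cH$ entire and $\cH(0)=g_nt_n^{\Phi_0}$.
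\end{thm}

\begin{proof}
Take $u$ real, with $z_3,\dots,z_n$ large. We apply Proposition \ref{step} successively to the systems of rank $k$ with residues $g_kA_kg_k^{-1}$. Suppose that the system of rank $k-1$ has canonical solutions $\cH'\xi^{A_{k-1}}C_{k-1,\pm}$, where the $C_{k-1,\pm}$ are independent of $u$, $C_{k-1,-}=C_{k-1}$, and $\cH'(0)=g_{k-1}t_{k-1}^{A_{k-1}}$. This is clear for rank one. By \eqref{gW}, the matrices $X$ and $\Gamma h(X)$ of the proposition are $X_k$ and $g_k$. If $A_k$ is non-resonant, part (1) reproduces the hypothesis in rank $k$.

By part (2), the system of rank $k$ has diagonal $\delta A_k$, and it has the monodromy and Levelt filtration of the rigid system with residue $B_k$. By \eqref{LU}, the upper left block of this monodromy is $e^{2\pi\ii M_{k-1}}$, which is the monodromy in rank $k-1$. This gives \eqref{level}. The datum is constant, so $g_n\Phi_0g_n^{-1}$ solves \eqref{iso} by Proposition \ref{std}(3). All identities extend to complex $u$ by analyticity.

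It remains to check \eqref{lim}. Put $\tilde g_k=g_k\oplus\diag(t_k^{-\varphi_{jj}})_{j>k}$ and $\Phi_k=\Ad(\tilde g_k)\Phi_0$. Then
\[
\tilde g_k=\tilde g_{k-1}z_k^{-\delta_{k-1}\Phi_0}(h_k\oplus\Id),
\]
and $\Ad(\tilde g_{k-1})$ commutes with $\delta_{k-1}$. Hence
\[
z_k^{\ad\delta_{k-1}\Phi_{k-1}}\Phi_k=\Ad\big(\tilde g_{k-1}(h_k\oplus\Id)\big)\Phi_0\longrightarrow\Phi_{k-1}.
\]
By \eqref{res}, the diagonal entries of $\Phi_k$ with index $j\ge k$ are the $\varphi_{jj}$, and
\[
\Phi_k^{[k-1]}=\Ad(g_{k-1})\Big(A_{k-1}+\big[z_k^{-1}z_k^{-\ad A_{k-1}}\tilde Y_1^{[k-1]},\,W_{k-1}\big]\Big).
\]
This tends to $\Phi_{k-1}^{[k-1]}$, because $\Phi_0\in\mathfrak c_0$ and $\tilde Y_1$ is bounded.
\end{proof}

\section{The Criterion for Shrinking Solutions}\label{sec:crit}

In this section we invert the construction above. We then single out the normalized matrices, on which the monodromy map is bijective.

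\begin{pro}\label{inv}
A datum $(V,\Lambda,\cF)$ of type (A) and degree zero comes from a shrinking solution $\Phi(u;\Phi_0)$ if and only if (S1) and (S2) hold. The matrix $\Phi_0$ is then unique.
\end{pro}

\begin{proof}
For a shrinking solution, the matrices $M_k$ of Theorem \ref{series} satisfy (S1). Lemma \ref{rigid}, applied to \eqref{level}, gives (S2).

Conversely, assume (S1) and (S2). The logarithms $M_k$ are unique. Indeed, another logarithm with the same trace and a different spectrum would raise one eigenvalue and lower another by positive integers, and their real parts would then differ by more than $1$. The triples \eqref{level} are data of type (B) and degree zero. By Lemma \ref{rigid}, each comes from a unique rigid system. Call its residue $B_k$. For $k<n$, formula \eqref{Lev} shows that $B_k$ is conjugate to $M_k$.

Start from $A_1=\varphi_{11}$ and $C_1=1$. Suppose that $C_{k-1}^{-1}A_{k-1}C_{k-1}=M_{k-1}$, and define $A_k$ by \eqref{Bk}. Then $A_k^{[k-1]}=A_{k-1}$. If $k<n$, the matrix $A_k$ is conjugate to $M_k$, so $C_k$ is defined. The matrices $C_k^{-1}A_kC_k$ and $M_k$ are non-resonant logarithms of $V^{[k]}$ with the same spectrum, so they are equal and the induction continues.

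We obtain $\Phi_0=A_n\in\mathfrak c_0$. By Theorem \ref{series}, $\Phi(u;\Phi_0)$ has the given datum. Every step was forced, so $\Phi_0$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
A solution is determined by its datum, by Proposition \ref{std}(1). Now apply Proposition \ref{inv}.
\end{proof}

\begin{cor}\label{norm}
The monodromy $V$ of $\Phi(u;\Psi_0)$ defines a bijection from the normalized matrices $\Psi_0$ onto the matrices with nonzero leading principal minors. For normalized $\Psi_0$, the Levelt filtration is trivial and $\Log V=C_n^{-1}\Psi_0C_n$.
\end{cor}

\begin{proof}
For normalized $\Psi_0$, Theorem \ref{series} gives $M_k=\Log V^{[k]}$ for all $k\le n$. So $\cF$ is trivial, and the $k$-th entry of $\Lambda$ is $\tr M_k-\tr M_{k-1}$.

Conversely, given $V$, these formulas define a datum of degree zero which satisfies (S1). It also satisfies (S2), because $\rho_k$ and $\rho_{k-1}$ lie in the same strip and differ by an integer, so they are equal. By Proposition \ref{inv} it comes from a unique $\Psi_0$. Each $\Psi_0^{[k]}$ is conjugate to $M_k$, so $\Psi_0$ is normalized.
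\end{proof}

\begin{lem}\label{coord}
Let $\Psi_0$ be normalized. Then $\C^I$ is invariant under $V$ if and only if it is invariant under $\Psi_0$. In that case it is also invariant under $C_n$.
\end{lem}

\begin{proof}
We prove the same statement for $V^{[k]}$, $A_k=\Psi_0^{[k]}$, $C_k$ and $U=\C^{I\cap\{1,\dots,k\}}$, by induction on $k$. Either invariance hypothesis passes to $k-1$. So we may assume that $C_{k-1}\oplus1$ preserves $U$, and then $A_k$ preserves $U$ exactly when $B_k$ does.

If they preserve $U$, so do the canonical solutions of the rigid systems and their normalized solutions at $0$. Hence $V^{[k]}$ and $C_k$ preserve $U$.

Conversely, suppose that $V^{[k]}$ preserves $U$. Then $U$ is compatible for the datum \eqref{level}. The matrices $V^{[k]}$ and $V^{[k-1]}$ agree on $U$ if $k\notin I$, and on $\C^k/U$ if $k\in I$. The same is therefore true of $M_k=\Log V^{[k]}$ and $M_{k-1}=\Log V^{[k-1]}$. In both cases $d(U)=0$, and $B_k$ preserves $U$ by \eqref{tight}.
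\end{proof}

\section{Every Solution Has a Boundary Datum}\label{sec:all}

We first describe an arbitrary monodromy datum as a modification of a normalized one. We then show that semistable modifications are generically trivial, and conclude the proof of the main theorem.

\subsection{Schlesinger Transformations}\label{ss:schl}

Consider a datum of type (A), with monodromy $V$. Let $\Psi_0$ be the normalized matrix given by Corollary \ref{norm}, and put $\Psi=\Phi(u;\Psi_0)$ and $C=C_n$. The datum can be written uniquely as
\begin{equation}\label{dat}
(V,\ \delta\Psi_0+m,\ C^{-1}\cF).
\end{equation}
Here $m\in\Z^n$ is viewed as a diagonal matrix, and $\cF$ is a $\Psi_0$-invariant filtration. By Lemma \ref{coord} and \eqref{deg}, the compatible subspaces are the $\Psi_0$-invariant subspaces $\C^I$, and
\begin{equation}\label{degI}
d(\C^I)=\deg_\cF\C^I-\sum_{i\in I}m_i .
\end{equation}
So \eqref{dat} is semistable exactly when $(\Psi_0,m,\cF)$ is a boundary datum.

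Let $O$ be a small open subset of $\fD$ inside a caterpillar region. On $O$, the system with residue $\Psi$ has the formal solution $\hat Y\xi^{\delta\Psi_0}e^{\xi u}$ and the canonical solution $\cH\xi^{\Psi_0}C$. Choose $K$ splitting $\cF$. Over $\C^*$ we identify the bundle $\cE_u$ of \eqref{dat} with the trivial bundle carrying this system. By \eqref{can} and \eqref{Lev}, a Laurent polynomial $s\in\C[\xi^{\pm1}]^n$ is a section of $\cE_u(q)$ exactly when
\begin{equation}\label{sect}
\xi^K\cH^{-1}s\ \text{ is holomorphic at }0,\qquad(\hat Y^{-1}s)_i=O(\xi^{q-m_i})\ \text{ at }\infty\text{ for all }i.
\end{equation}

Assume that the degree is zero, that is, $\tr K=\sum m_i$. Let $\alpha$ be the smallest eigenvalue of $K$, and let $\beta=\max m_i$. We seek a matrix $P=\sum_{j=\alpha}^\beta P_j\xi^j$ such that
\begin{equation}\label{Psys}
P\cH\xi^{-K}\ \text{ is holomorphic at }0,\qquad P\hat Y\xi^{-m}=\Id+O(\xi^{-1}).
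\end{equation}
Each row of $P$ has $n(\beta-\alpha+1)$ unknowns. It is subject to $\tr K-n\alpha$ linear conditions at $0$ and $\sum_i(\beta-m_i+1)$ at $\infty$. So the system is square, and its matrix is the same for all rows. Let $\tau(u)$ be its determinant. The kernel of this matrix is $H^0(\cE_u^*(-1))$. Hence $\tau(u)\ne0$ if and only if $\cE_u$ is trivial.

Suppose that $\tau(u)\ne0$. Liouville's theorem gives $\det P=\xi^{\tr K}$, so $P\cH\xi^{-K}$ is invertible at $0$. Thus multiplication by $P$ turns the canonical solutions for $\Psi$ into the canonical solutions of a system \eqref{lin} with the datum \eqref{dat}. Its residue is
\begin{equation}\label{Phiform}
\Phi=\delta\Psi_0+m+[Y_1^P,u],\qquad\text{where }P\hat Y\xi^{-m}=\Id+Y_1^P\xi^{-1}+\cdots .
\end{equation}

\subsection{Generic Solvability}

\begin{pro}\label{gen}
If the datum \eqref{dat} is semistable, then $\tau\not\equiv0$ on $O$.
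\end{pro}

\begin{proof}
Suppose that $\cE_u$ is nontrivial for all $u\in O$. Its degree is zero, so $H^0(\cE_u(-1))\ne0$. By \eqref{sect}, this space is the kernel of a finite matrix which is holomorphic in $u$. After shrinking $O$, we can therefore choose a nonzero section $s(u)$ depending holomorphically on $u$.

Put $\sigma=\hat Y^{-1}s$ and $p_i=-1-m_i$, so that $\sigma_i=O(\xi^{p_i})$. Let $I\neq\emptyset$ be the set of $k$ for which the formal series $\sigma_k$ does not vanish identically on $O$. For $k\in I$, write
\[
\sigma_k=f_k(u)\xi^{q_k}+\text{lower powers of }\xi,\qquad f_k\not\equiv0,\quad q_k\le p_k .
\]

Let $\nabla_k=\partial_{u_k}-\Omega_k$, with $\Omega_k$ formed from $\Psi$. This operator preserves Laurent polynomials in $\xi$. By Proposition \ref{std}(3), for every such vector $y$,
\[
\cH^{-1}\nabla_ky=\partial_{u_k}(\cH^{-1}y),\qquad\hat Y^{-1}\nabla_ky=(\partial_{u_k}-\xi E_k)(\hat Y^{-1}y).
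\]
The first identity shows that $\nabla_k$ preserves the condition at $0$ in \eqref{sect}. The second shows that it raises the order of the $k$-th formal component by exactly one, multiplying the leading coefficient by $-1$. It does not raise the orders of the other components.

For $k\in I$ and $j\ge1$, put
\[
s_{k,j}=\nabla_k^{\,p_k-q_k+j}s,
\]
and fix $u\in O$ at which no $f_k$ vanishes. The $k$-th component of $\hat Y^{-1}s_{k,j}$ has order exactly $p_k+j$. For $i\ne k$, the $i$-th component is $O(\xi^{p_i})$, and it is zero if $i\notin I$. Consequently, for every $q\ge1$, the vectors
\begin{equation}\label{many}
s,\qquad s_{k,j}\quad(k\in I,\ 1\le j\le q)
\end{equation}
are $1+q|I|$ linearly independent sections of $\cE_u(q-1)$.

They all lie in
\[
\mathcal G=\{y\in\C(\xi)^n:\ (\hat Y^{-1}y)_i=0\text{ for all }i\notin I\}.
\]
The matrix $\hat Y$ diagonalizes the connection in $\xi$, so $\mathcal G$ is preserved by it. By Proposition \ref{std}(2), $\mathcal G$ is the space of rational sections of $\cE_{u,\C^J}$ for some compatible $\C^J$. The completion of this subbundle is spanned by $\hat Y\C^J$. So the definition of $\mathcal G$ gives $J\subseteq I$, and $s\in\mathcal G$ gives $J\supseteq I$.

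Thus \eqref{many} are sections of $\cE_{u,\C^I}(q-1)$. For large $q$, the Riemann--Roch theorem gives
\[
d(\C^I)+q|I|=h^0\big(\cE_{u,\C^I}(q-1)\big)\ge1+q|I|.
\]
Hence $d(\C^I)\ge1$, which contradicts semistability.
\end{proof}

\subsection{Summary and the Proofs of Theorems \ref{RH} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{RH}]
Necessity was noted before \eqref{tight}. If the datum is semistable, then by Proposition \ref{gen} formula \eqref{Phiform} defines a holomorphic function on a nonempty open set. Its datum is constant, so it solves \eqref{iso} by Proposition \ref{std}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{std} and Theorem \ref{RH}, solutions correspond bijectively to semistable data. By \eqref{dat} and \eqref{degI}, these correspond bijectively to boundary data. Part (1) was proved in Section \ref{ss:schl}.

For (2), note that solutions depend only on the differences $u_i-u_j$, because $\sum_kE_k=\Id$. So we may take $u_1=0$. The algebra $\cR=\cR(\Psi_0)$ contains each $u_i$. It also contains $(u_j-u_i)^{-1}$ for $i<j$. Indeed, $(u_j-u_i)/t_j$ is a polynomial in $z_3^{-1},\dots,z_j^{-1}$ with constant term $1$, and $\mathsf Z_k(\Id)=z_k^{-1}\Id$.

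By Theorem \ref{series}, the entries of $\Psi$ and of $\cH(0)^{\pm1}$ lie in $\cR$. The coefficients of $\hat Y$ are polynomials in the entries of $\Psi$ and in the $(u_i-u_j)^{-1}$. The Taylor coefficients of $\cH$ satisfy
\[
\cH_j=\cH_0\,(j-\ad\Psi_0)^{-1}\big(\cH_0^{-1}u\,\cH_{j-1}\big).
\]
So all coefficients of \eqref{Psys} lie in $\cR$. By Cramer's rule and \eqref{Phiform}, so do $\tau$ and the entries of $N=\tau\Phi$. Finally $\tau\not\equiv0$ by Proposition \ref{gen}.
\end{proof}

\section{The Shrinking Phenomenon as a Minimum Principle}\label{sec:min}

This section proves Theorem \ref{minp}. Put $r=n-1$, and let $v_i$ and $w_i$ be right and left eigenvectors of $V^{[r]}$ for $\mu_i$.

Each $V^{[r]}$-invariant subspace $\C^I$ is spanned by the $v_i$ with $i$ in some set $S$. We call such sets $S$ \textbf{closed}, and put $f(S)=\sum_{j\in I}\varphi_{jj}$ and $\lambda(S)=\sum_{i\in S}\lambda_i$. Condition (a) says that $\lambda(S)\le f(S)$ for closed $S$, with equality for the full set. We call $S$ \textbf{tight} if equality holds. Unions and intersections of closed sets are closed, and $f-\lambda$ is modular. So under (a), unions and intersections of tight sets are tight.

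Put $l_i=\rho_n((v_i,0))$ if $(v_i,0)$ is an eigenvector of $V$, and $l_i=-\infty$ otherwise. Put $l_i'=\rho_n((w_i,0))$ if $(w_i,0)$ is a left eigenvector of $V$, and $l_i'=+\infty$ otherwise. Condition (b) says that $l_i\le\lambda_i\le l_i'$. We have $l_i\le l_i'$ by \eqref{rho}, since $w_iv_i\ne0$.

\begin{lem}\label{exist}
Admissible vectors exist.
\end{lem}

\begin{proof}
Permute the coordinates so that $V^{[r]}$ is block triangular with diagonal blocks as small as possible. By \eqref{LU}, the block with index set $J$ has determinant $\exp(2\pi\ii\sum_{j\in J}\varphi_{jj})$. Choose logarithms of its eigenvalues with sum $\sum_{j\in J}\varphi_{jj}$. Then every closed set is tight, so (a) can be satisfied.

Among the solutions of (a), choose one minimizing the sum of the distances from $\lambda_i$ to $[l_i,l_i']$. Suppose that $\lambda_j<l_j$, and let $S$ be the smallest tight set containing $j$. For each other $i\in S$, the vector $\lambda+e_j-e_i$ still satisfies (a), so minimality forces $\lambda_i\le l_i$. Thus all $l_i$ with $i\in S$ are finite, and the corresponding subspace $\C^I\subset\C^n$ is $V$-invariant. Its degree is $\sum_{i\in S}l_i-f(S)>0$. This contradicts the semistability of the datum of $\Phi$.

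Suppose that $\lambda_j>l_j'$, and let $S$ be the largest tight set not containing $j$. For each other $i\notin S$, the vector $\lambda-e_j+e_i$ satisfies (a), so $\lambda_i\ge l_i'$. Then $\C^I\oplus\C e_n$ is $V$-invariant, of degree $\sum_{i\notin S}(\lambda_i-l_i')>0$. This is again a contradiction, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minp}]
Let $(V,\Lambda,\cF)$ be the datum of $\Phi$, and let $\lambda$ be the unique minimizer. Put $x_i=\re\lambda_i$ and $A=\diag(\lambda)$, and write $M_\lambda=C^{-1}AC$.

By (a) and Theorem \ref{RH}, there is a solution $\Phi'$ of rank $r$ with the datum $(V^{[r]},\Lambda^{[r]},\cF(M_\lambda))$. Fix a real point $u'$ at which $\Phi'$ is holomorphic. Its canonical solutions have the form required in Proposition \ref{step}, with $C_-=C$; let $G$ and $W$ be as defined there. By (b) and Lemma \ref{rigid}, there is a matrix
\[
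B=\begin{pmatrix}A&b\\c&\varphi_{nn}\end{pmatrix}
\]
such that the rigid system with residue $(C\oplus1)^{-1}B(C\oplus1)$ has the datum $(V,M_\lambda\oplus\varphi_{nn},\cF)$. Applying \eqref{tight} to these two systems gives
\begin{equation}\label{three}
\lambda_i=l_i\Rightarrow c_i=0,\qquad\lambda_j=l_j'\Rightarrow b_j=0,\qquad S\text{ tight}\Rightarrow W\C^S\subseteq\C^S .
\end{equation}
For the last implication, \eqref{tight} gives $G\C^S=\C^I$, and $u'$ preserves $\C^I$.

Draw an arrow $j\to i$ when $W_{ij}\ne0$. Let $\operatorname{dist}(j,i)$ be the length of a shortest path from $j$ to $i$, or $\infty$ if there is none. Suppose that $i\ne j$, $b_j\ne0$, $c_i\ne0$ and $\operatorname{dist}(j,i)<\infty$. By \eqref{three}, we have $\lambda_j<l_j'$ and $\lambda_i>l_i$, and every tight set containing $j$ contains $i$. So $\lambda+e_j-e_i$ is admissible. This exchange changes $\sum x_k^2$ by $2(1-x_i+x_j)$, which must be positive. Hence there is $\eta\in(0,1)$ such that $x_i-x_j\le\eta$ for all such pairs.

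Let $y_i$ be the minimum of $\max_kx_k$ and of the numbers $x_j+\eta\operatorname{dist}(j,i)$ with $b_j\ne0$. Then
\[
b_i\ne0\Rightarrow y_i\le x_i,\qquad c_i\ne0\Rightarrow y_i\ge x_i,\qquad W_{ij}\ne0\Rightarrow y_i-y_j\le\eta .
\]
Put $\omega=\diag(x_i-y_i)$, which commutes with $A$. In Proposition \ref{step}, replace $\cH'$, $C_\pm$ and $B$ by $\cH't^\omega$, $t^{-\omega}C_\pm$ and $\Ad(t^{-\omega}\oplus1)B$. This changes neither the system of rank $r$ nor $(C\oplus1)^{-1}B(C\oplus1)$. As $t\to+\infty$, the new vectors $t^{-\omega}b$ and $ct^\omega$ are bounded, and the new matrix $X$ satisfies
\[
|X_{ij}|=t^{-1+y_i-y_j}|W_{ij}|=O(t^{\eta-1}).
\]

By the uniformity in Lemma \ref{glue}, Proposition \ref{step} applies for large $t$. It produces a matrix with the datum $(V,\Lambda,\cF)$, which is locally analytic in $u$ and therefore equals $\Phi(u)$. By part (3), $\Phi^{[r]}(u)$ is conjugate to $A+O(t^{\eta-1})$. So its eigenvalues tend to $\lambda$.
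\end{proof}

\section{Examples of Non-generic Solutions}\label{sec:ex}

\begin{ex}[Rational solutions]
For $\Psi_0=0$ we have $V=\Id$, $\cH=e^{\xi u}$ and $\hat Y=\Id$. So all solutions with $V=\Id$ are rational. They are classified by the pairs $(m,\cF)$ satisfying \eqref{ineq} for every $I$.

Let $\mathsf a$ and $\mathsf b$ be $n\times p$ and $p\times n$ matrices of rank $p\ge1$ with $\mathsf{ba}=0$. Take $m=0$ and
\[
\cF^2=0,\qquad\cF^1=\operatorname{im}\mathsf a,\qquad\cF^0=\ker\mathsf b,\qquad\cF^{-1}=\C^n .
\]
Then \eqref{Psys} gives $P=\Id-\mathsf a(\mathsf bu\mathsf a)^{-1}\mathsf b/\xi$. We recover the solutions $\Phi=\ad_u(\mathsf a(\mathsf bu\mathsf a)^{-1}\mathsf b)$ of \cite[Section 6.1]{TX}.

Let $\mathsf a_{I^c}$ consist of the rows of $\mathsf a$ outside $I$, and let $\mathsf b_I$ consist of the columns of $\mathsf b$ in $I$. The inequalities \eqref{ineq} read
\[
\operatorname{rank}\mathsf a_{I^c}+\operatorname{rank}\mathsf b_I\ge p .
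\]
This is Edmonds' matroid intersection condition for $\det(\mathsf bu\mathsf a)\not\equiv0$, in agreement with Theorem \ref{RH}. Here all $M_k$ vanish, and Theorem \ref{crit} shows that $\Phi$ is shrinking if and only if $p=1$ and $\mathsf a_n\mathsf b_n\ne0$.
\end{ex}

\begin{ex}[Accumulating poles]\label{wall}
Let $n=3$, $m=(1,0,-1)$, and let $\cF$ be trivial. Take a normalized $\Psi_0=(\psi_{ij})$ with no zero entries, so that \eqref{ineq} holds. Solving \eqref{Psys} shows that $\tau$ vanishes exactly where $\Psi_{13}$ does.

Suppose that the eigenvalues $\lambda_1\ne\lambda_2$ of $\Psi_0^{[2]}$ have the same real part. By \eqref{rec},
\[
\Psi_{13}=t_2^{-\psi_{11}}t_3^{\psi_{33}}z_3^{-\lambda_1}\big(\kappa_1+\kappa_2z_3^{\lambda_1-\lambda_2}+o(1)\big),\qquad z_3\to\infty,
\]
with constants $\kappa_1,\kappa_2$. We can choose the last column of $\Psi_0$, small enough to keep $\Psi_0$ normalized, so that $|\kappa_1|=|\kappa_2|\ne0$; for this take the eigenvalues of $\Psi_0^{[2]}$ and $\psi_{33}$ in the interior of the strip. By Rouch\'e's theorem, for fixed $t_2>0$ the function $\Psi_{13}$ has zeros with $z_3\to\infty$ and $\arg z_3\to0$. At these points $\cE_u$ is nontrivial, so $\Phi$ is not holomorphic there.

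Thus the poles of $\Phi$ accumulate at the caterpillar point. This solution lies on the wall where the boundary condition of \cite{TX} becomes an equality: $\Phi^{[2]}$ has trace $\lambda_1+\lambda_2+1$, and $\re(\lambda_1+1-\lambda_2)=1$.
\end{ex}

\end{document}
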